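\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bx}{\mathbf x}
\newcommand{\bm}{\mathbf m}
\newcommand{\al}{\alpha}
\newcommand{\w}{\widetilde}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Paths for all variables in all clusters]{$Q$-system Cluster Algebras of All Types:\\ Paths for All Variables in All Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Francesco and Kedem expressed the solutions of the $A_r$ $Q$-system, for initial data indexed by Motzkin paths, through the powers of a totally positive matrix. They asked for extensions to the other Lie algebras and to the rest of the cluster algebra. We first solve the $Q$-system of any simple Lie algebra by minors of the powers of an explicit totally nonnegative group element, twisted by a diagram automorphism, and we deduce Liouville integrability. We then prove that, in every type, the time evolution of every cluster variable, expanded in every cluster, is the partition function of paths on a finite graph with Laurent monomial weights.
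\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A nonlinear recursion relation is sometimes solved by a model of statistical mechanics: its value at time $n$ is the partition function of paths of length $n$ on a fixed finite graph, whose weights are monomials in the initial data. Such a solution shows at once that the values are positive Laurent polynomials and that they satisfy a linear recursion relation. It says more than these two properties, since a rational series with nonnegative coefficients need not count paths on any finite graph \cite{BR}.

The $Q$-systems of Kirillov and Reshetikhin \cite{KR} are a natural place to look for such models. There is one for each simple Lie algebra $\g$. Its equations are mutations in a cluster algebra $\mathcal A_\g$, on which the time evolution acts by an automorphism $\tau$ \cite{Ke,DK09}. For $\g=A_r$, Di Francesco and Kedem \cite{DKa,DKb} found path models for the solutions, in the clusters indexed by Motzkin paths, and related the transfer matrices to totally positive matrices. In the conclusion of \cite{DKb} they raised the question of the other Lie algebras, and that of the mutations which are not $Q$-system equations.

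Much has been learned since. Positivity of cluster variables holds in general \cite{LS,GHKK}, but its proofs do not provide a transfer matrix independent of $n$. The relation with Coxeter--Toda systems \cite{GSV} was extended by Williams \cite{Wi}, who proved integrability for the simply-laced types and their twisted foldings. The untwisted types $B,C,F,G$ lie outside his framework. Vichitkunakorn \cite{Vi} found conserved quantities in type $B$ and conjectured that they commute. The quantum $Q$-systems of classical types were shown to be integrable in \cite{DK21}. Path models for friezes of classical affine types appear in \cite{ARS}.

In this paper we remove the restrictions on the Lie algebra, on the variable and on the cluster. Our main result, Theorem~\ref{main}, states that for \emph{every} simple $\g$, \emph{every} cluster variable $z$ of $\mathcal A_\g$ and \emph{every} cluster $\bx$,
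\begin{equation}\label{goal}
\tau^n(z)=\mathbf u\,T^n\,\mathbf v\qquad(n\ge0),
\end{equation}
where the finite matrix $T$ and the vectors $\mathbf u,\mathbf v$ have entries in $\N[\bx^{\pm1}]$. For the $Q$-system solutions and initial data of Motzkin type, we give the transfer matrix explicitly in all types (Theorem~\ref{explicit}). This yields a uniform proof of Liouville integrability (Theorem~\ref{integrable}), which to our knowledge is new for $F_4$ and $G_2$.

Several tools are borrowed. The seeds attached to pairs of words are those of \cite{BFZ,FG,SW}, and the contraction $ii\to i$ of Section~\ref{allpaths} is the trivalent move of the weaves of \cite{CGGLSS}. Our flat connection extends the type $A$ networks of \cite{DK13}. Twisted Coxeter words are known to govern non-simply-laced $T$-systems \cite{FO}, and Mizuno \cite{Mi} recently used them, together with twining characters, for level-restricted $Y$-systems. Theta functions come from \cite{GHKK}, and their behavior under freezing is studied in \cite{Mu,Qb}. The lifting problem of Section~\ref{lifting} is solved for triangulated strips in \cite{Si}.

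Here is the plan. Section~\ref{tools} collects facts on paths, seeds and theta functions. Section~\ref{networks} solves a recursion on $\Z^2$ attached to two words, and Section~\ref{qsystems} obtains the $Q$-systems as periodic reductions of it. In Section~\ref{lifting} we show that every seed of $\mathcal A_\g$ lifts to an infinite periodic seed. In Section~\ref{allpaths} we cut that seed in two, and show that finitely many theta functions of one half serve as the states of a transfer matrix.

\section{Partition functions and theta functions}\label{tools}

\subsection{Paths on weighted graphs}

\begin{definition}
A sequence $(f_n)_{n\ge0}$ has a \emph{path model} over $\bx$ if $f_n=\mathbf uT^n\mathbf v$ for a finite square matrix $T$, a row $\mathbf u$ and a column $\mathbf v$, all with entries in $\N[\bx^{\pm1}]$.
\end{definition}

Draw an edge $k\to l$ for each monomial of $T_{kl}$, counted with multiplicity, and use $\mathbf u$ and $\mathbf v$ in the same way to attach a source and a sink. Then $f_n$ is the partition function of paths with $n+2$ steps from the source to the sink. Direct sums and tensor products show that sequences with path models are closed under termwise sums and products.

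\subsection{Seeds with infinitely many vertices}

A \emph{seed} $\Sigma$ consists of a countable set $V$, free generators $(x_v)_{v\in V}$ of a field over $\mathbb Q$, and a skew-symmetric integer matrix $B$ with finitely many nonzero entries in each column. We view $B_{uv}$ as the net number of arrows $u\to v$, and put
\[
y_v=\prod_u x_u^{B_{uv}},\qquad [a]_+=\max(a,0).
\]
The mutation $\mu_k$ replaces $x_k$ by
\begin{equation}\label{mut}
x_k'=x_k^{-1}(1+y_k)\prod_u x_u^{[-B_{uk}]_+}.
\end{equation}
It changes the sign of row and column $k$ of $B$, and adds $[B_{uk}]_+[B_{kv}]_+-[-B_{uk}]_+[-B_{kv}]_+$ to each other entry $B_{uv}$.

In all our seeds the $y_v$ are multiplicatively independent, a property preserved by mutation \cite[Lemma~3.2]{BFZ}. Hence an expression $x^gF(y)$, where $F$ is a power series with constant term $1$, determines $g$ and $F$. We call $x^g$ its \emph{leading monomial}.

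If $S$ is a possibly infinite set of pairwise non-adjacent vertices, the mutations at $S$ commute. They define a \emph{compound mutation} $\mu_S$, which produces another seed of the same field. The new variable and column at a vertex depend only on the old ones at that vertex and at its neighbors. By induction, finitely many variables and columns produced by a finite sequence of compound mutations are already produced by finitely many single mutations. In particular, compound mutations do not change the set of cluster variables.

\subsection{Theta functions}

Let $J\subset V$ be finite, and regard the other vertices as frozen. For each finitely supported $g\in\Z^V$, let $\theta^J_g$ be the theta function of \cite{GHKK}, expanded in the seed $\Sigma$. We use the following known facts. For (A)--(C) see \cite[\S\S3--4 and Proposition~7.1]{GHKK}, and for (D) see \cite{Mu,Qa}.
\begin{enumerate}
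\item[(A)] $\theta_g^J=x^gF(y)$, where $F\in\N[[y_v:v\in J]]$ has constant term $1$ and depends only on $B|_{J\times J}$ and $g|_J$.
\item[(B)] The set of those $\theta^J_g$ which are Laurent polynomials is unchanged by a mutation at a vertex of $J$.
\item[(C)] This set contains the cluster monomials of all seeds reached by mutations in $J$. In particular, $\theta_g^{\{v\}}=x^g(1+y_v)^{[-g_v]_+}$.
\item[(D)] Let $V$ be finite. Suppose that a seed $\Sigma'$ in the mutation class of $\Sigma$ can be labeled so that, for all $k$, its $k$th variable has leading monomial $1/x_k$ in $\Sigma$. Then the same holds for the pair $\mu_j\Sigma'$, $\mu_j\Sigma$, for any $j$.
\end{enumerate}

\subsubsection{Freezing}

The first term of the next expansion is identified in \cite{Mu,Qb}. We need the positivity of the other terms.

\begin{lemma}\label{freeze}
For finite sets $J\subset K$ we have
\begin{equation}\label{expansion}
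\theta^K_g=\theta^J_g+\sum_{e\in\N^K\setminus\N^J}c_e\,\theta^J_{g+Be},\qquad c_e\in\N.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $V$ is finite. The scattering diagram $\mathfrak D^K$ has walls contained in hyperplanes $e^\perp\subset\mathbb R^V$, $e\in\N^K$, which carry power series in $y^e$. For generic $Q$, the broken lines ending at $Q$ define a series $\theta^K_{g,Q}$ with nonnegative coefficients, equal to $\theta^K_g$ when $Q$ is in the positive orthant. As $Q$ moves, this series changes by wall crossing \cite[Theorems~1.13 and~3.5]{GHKK}.

By uniqueness of consistent diagrams \cite[Theorem~1.12]{GHKK}, the walls with $e\in\N^J$ form $\mathfrak D^J$. So setting $y_v=0$ for $v\notin J$ turns $\theta^K_g$ into $\theta^J_g$, and by triangularity \eqref{expansion} holds with $c_e\in\Z$.

Fix $e$, and discard all terms of degree greater than $N=\sum e_v$ in the variables $y$. The convex cone
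\[
\Omega=\{Q:\ Q_v>N\max_{u\in J}|Q_u|\ \text{ for all }v\in K\setminus J\}
\]
meets the positive orthant, and the only remaining walls which meet $\Omega$ are those of $\mathfrak D^J$. Hence \eqref{expansion} holds to this order at every generic $Q\in\Omega$. Put $m=g+Be$, and choose $Q\in\Omega$ with $Q|_J$ very close to $m|_J$. The ray $Q+\mathbb R_{\ge0}m$ crosses no remaining wall of $\mathfrak D^J$. So a broken line for $\mathfrak D^J$ which ends at $Q$ with exponent $m$ is straight. Thus $c_e$ is the coefficient of $x^m$ in $\theta^K_{g,Q}$, which is nonnegative.
\end{proof}

\subsubsection{Constituents}

For any $J\subset V$, let $\Theta^J$ be the set of Laurent polynomials which, for some $g$, equal $\theta_g^{J_0}$ for all sufficiently large finite $J_0\subset J$. Its elements have distinct leading monomials, so they are linearly independent. By (C), $\Theta^V$ contains all cluster variables. By (A), $\Theta^J$ is stable under multiplication by Laurent monomials in the $x_v$ with $v\notin J$, and two elements with the same $g|_J$ differ by such a factor.

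\begin{lemma}\label{constituents}
Let $J\subset K\subset V$ and $f=x^gF(y)\in\Theta^K$.
\begin{enumerate}
\item[(i)] If $F$ involves only the $y_v$ with $v\in J$, then $f\in\Theta^J$.
\item[(ii)] In general, $f$ is in a unique way a finite sum of elements of $\Theta^J$, repetitions being allowed. We call them the \emph{$J$-constituents} of $f$.
\item[(iii)] The set $\Theta^J$ is unchanged by a compound mutation $\mu_S$ with $S\subset J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{freeze} to $J\cap K_0\subset K_0$, for a large finite $K_0\subset K$. There is no cancellation in \eqref{expansion}. In case (i) all $c_e$ therefore vanish. In general the sum is finite, and its terms are Laurent polynomials whose series involve only those $y_v$ which occur in $F$. By (i) for finite sets and linear independence, these terms do not depend on $K_0$. This gives (ii).

By (i), membership in $\Theta^J$ can be tested on any cofinal family of finite sets $J_0\subset J$. Use the sets $J_0$ which contain every vertex of $S$ adjacent to them. For a large set of this kind, $\mu_S$ and $\mu_{S\cap J_0}$ have the same effect on the $y_v$ with $v\in J_0$, and on the expansion of a given Laurent polynomial. So (iii) follows from (B).
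\end{proof}

\section{Networks attached to a pair of words}\label{networks}

\subsection{A recursion on the square lattice}

Fix a simply-laced Dynkin diagram with vertex set $I$. We call its vertices \emph{colors}, and write $i\sim j$ for adjacency. Let $(i_a)_{a\in\Z}$ and $(j_b)_{b\in\Z}$ be two words in which every color occurs infinitely often in both directions. In $\Z^2$, give the horizontal step $(a-1,b)\to(a,b)$ the color $i_a$, and the vertical step $(a,b-1)\to(a,b)$ the color $j_b$.

A \emph{solution} is a family $X_i(a,b)$, $i\in I$, such that $X_i$ does not change along steps of color different from $i$, and
\begin{equation}\label{rec}
X_i(a-1,b)X_i(a,b-1)=X_i(a-1,b-1)X_i(a,b)+\prod_{j\sim i}X_j(a,b)\qquad\text{if }i_a=j_b=i.
\end{equation}
For a step $s$ of color $i$, let $x_s^-$ and $x_s^+$ be the values of $X_i$ at its beginning and at its end, and put $M_s=\prod_{j\sim i}X_j$.

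A \emph{staircase} $\Gamma$ is a bi-infinite path of such steps, with infinitely many of each kind in both directions. Removing its steps of color $i$ cuts it into finite pieces, the \emph{chambers} of color $i$. On such a chamber $v$, the function $X_i$ has a constant value $x_v$. These values determine the solution, one unit square at a time, by subtraction-free formulas. Taking them to be indeterminates gives the \emph{generic solution}.

\subsection{The seed of a staircase}

Let the step $s$ of $\Gamma$ lead from the chamber $v$ to the chamber $v'$ of the same color. Put $\epsilon=1$ if $s$ is horizontal and $\epsilon=-1$ if it is vertical. Draw $\epsilon$ arrows $v\to v'$. For each chamber $u$ of adjacent color which contains $s$, draw $\epsilon/2$ arrows $v'\to u$ and $\epsilon/2$ arrows $u\to v$. The sum over all steps defines a seed $\Sigma(\Gamma)$.

If $v$ is entered by the step $s$ and left by the step $s'$, the half arrows combine to give
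\begin{equation}\label{yv}
y_v^{-1}=\kappa_s\,\kappa'_{s'}\prod_{s''}\frac{x^+_{s''}}{x^-_{s''}},\qquad
(\kappa_s,\kappa'_s)=\begin{cases}(M_s/x_s^-,\ x_s^+/M_s),&s\text{ horizontal},\\(x_s^-,\ 1/x_s^+),&s\text{ vertical}.\end{cases}
\end{equation}
Here $s''$ runs over the vertical steps inside $v$ whose color is adjacent to that of $v$. The $y_v$ are independent: among finitely many chambers, the variable $x^+_{s'}$ of the one which is left last occurs in its own $y$ only.

The following properties are standard \cite{FG,SW}, and can be read off from the arrows.
\begin{itemize}
\item \emph{Flips.} Moving $\Gamma$ across a unit square does not change the seed if the square has two colors. Otherwise it is the mutation at the corner, with exchange relation \eqref{rec}.
\item \emph{Braid moves.} Exchanging two consecutive vertical steps of distinct non-adjacent colors does not change the matrix. Replacing consecutive vertical steps $iji$ by $jij$, where $i\sim j$, mutates it at the chamber between the two steps $i$.
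\end{itemize}
In particular, every $X_i(a,b)$ is a cluster variable.

\subsection{The network solution}

Let $G$ be the simply connected group of our diagram, with simple roots $\gamma_i$, root homomorphisms $\varphi_i:SL_2\to G$ and maximal unipotent subgroups $N_\pm$. Let $L_i$ be the module with fundamental highest weight $\omega_i$, and let $\Delta_i$ be the diagonal matrix element of its highest vector. To a step $s$ of color $i$ we attach
\begin{equation}\label{chips}
A_s=\varphi_i\begin{pmatrix}1&M_s/(x_s^-x_s^+)\\0&1\end{pmatrix}\ \text{(horizontal)},\qquad
A_s=\varphi_i\begin{pmatrix}x_s^+/x_s^-&0\\1&x_s^-/x_s^+\end{pmatrix}\ \text{(vertical)}.
\end{equation}
Put $H(p)=\prod_i\gamma_i^\vee(X_i(p))$. A vertical step from $p$ to $p'$ has $A_s\in N_-H(p)^{-1}H(p')$.

\begin{proposition}\label{flat}
Let $p=(a,b)$ and $q=(a',b')$, with $a\le a'$ and $b\le b'$. The product $A(p,q)$ of the matrices $A_s$, taken from left to right along a path from $p$ to $q$, does not depend on the path. Moreover,
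\begin{equation}\label{minor}
X_i(a,b')=X_i(p)\,\Delta_i\big(A(p,q)\big).
\end{equation}
\end{proposition}

\begin{proof}
It suffices to compare the two paths around a unit square. Suppose that its horizontal and vertical colors are $i\ne j$. The unipotent part of the vertical matrix commutes with the horizontal matrix. Moving its torus part across multiplies the horizontal parameter by $x^+/x^-$ if $i\sim j$, and by $1$ otherwise. This is exactly the change in $M_s$.

If both colors are $i$, let $x_{00},x_{10},x_{01},x_{11}$ be the values of $X_i$ at the corners. By \eqref{rec}, both products are equal to
\[
\varphi_i\begin{pmatrix}x_{01}/x_{00}&M/(x_{00}x_{11})\\1&x_{10}/x_{11}\end{pmatrix}.
\]
Finally, taking all vertical steps first gives $A(p,q)\in N_-H(p)^{-1}H(a,b')N_+$, which implies \eqref{minor}.
\end{proof}

The divided powers of the Chevalley generators act on the canonical basis of $L_i$ by nonnegative integer matrices \cite{Lu}. So $\Delta_i(A(p,q))$ is a sum over sequences of basis vectors, one at each point of the path, beginning and ending with the highest vector. Write their weights as $\omega_i-\sum_je_j\gamma_j$. Then $e_j$ has a constant value $e_v\ge0$ on each chamber $v$ of color $j$. Up to a factor in $\N$, a step of color $k$ along which $e_k$ goes from $e^-$ to $e^+$ contributes
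\[
\Big(\frac{M_s}{x_s^-x_s^+}\Big)^{e^+-e^-}\ \text{(horizontal)},\qquad
\Big(\frac{x_s^+}{x_s^-}\Big)^{\delta_{ik}-e^--e^++\sum_{j\sim k}e_j}\ \text{(vertical)}.
\]
Collect the factors with exponent $e_v$ and compare with \eqref{yv}. Up to a factor in $\N$, the whole sequence contributes
\begin{equation}\label{weight}
\prod_{s\text{ vertical of color }i}\frac{x_s^+}{x_s^-}\ \prod_vy_v^{-e_v}.
\end{equation}

\subsection{A leading monomial}

Let $w_0$ be the longest element of the Weyl group, let $\ell$ be its length, and define $i^*$ by $w_0\omega_i=-\omega_{i^*}$.

\begin{lemma}\label{leading}
Let $o=(a,b)\in\Gamma$, and suppose that $i_{a-\ell+1}\cdots i_a$ and $j_{b+1}\cdots j_{b+\ell}$ are reduced words for $w_0$. Then $X_i(a-\ell,b+\ell)$ has leading monomial $1/X_{i^*}(o)$ in $\Sigma(\Gamma)$.
\end{lemma}

\begin{proof}
Take $p\in\Gamma$ with abscissa $a-\ell$ and $q\in\Gamma$ with ordinate $b+\ell$. Put $\dot s_k=\varphi_k\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. A calculation in $SL_2$ shows that a horizontal step of color $k$ from $p'$ to $p''$ has
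\[
A_s\in N_-\,\gamma_k^\vee\big(M_s/(x_s^-x_s^+)\big)\dot s_k\,N_-=N_-\,H(p')^{-1}\dot s_kH(p'')\,N_-,
\]
and that a vertical step of color $k$ has $A_s\in N_+\dot s_k^{-1}N_+$. Since the two words are reduced,
\[
A(p,o)\in N_-H(p)^{-1}\dot w_0H(o)N_-,\qquad A(o,q)\in N_+\dot w_0^{-1}N_+.
\]
Let $\Pi$ be the projection of $L_i$ onto its lowest weight space. The sequences which have the lowest weight at $o$ contribute to \eqref{minor} the total
\[
X_i(p)\,\Delta_i\big(A(p,o)\,\Pi\,A(o,q)\big)=H(o)^{w_0\omega_i}=1/X_{i^*}(o).
\]
By \eqref{weight}, the leading monomial comes from sequences which maximize every $e_v$. These must have the lowest weight at $o$, and the lemma follows.
\end{proof}

\section{Application to the $Q$-system of a simple Lie algebra}\label{qsystems}

\subsection{Definition}

Let $\g$ have rank $r$, Cartan matrix $C$, lacing number $d\in\{1,2,3\}$ and dual Coxeter number $h^\vee$. Put $t_\al=1$ for a long node $\al$ and $t_\al=d$ for a short one, and let $d_\al=d/t_\al$. Our convention is that $C_{\al\beta}=-d$ when a short node $\al$ is adjacent to a long node $\beta$. In the normalization of \cite{DK09}, the $Q$-system is
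\begin{equation}\label{qsys}
R_{\al,n+1}R_{\al,n-1}=R_{\al,n}^2+\prod_{\beta\sim\al}\ \prod_{k=0}^{|C_{\al\beta}|-1}R_{\beta,\lfloor(t_\beta n+k)/t_\al\rfloor}.
\end{equation}
The cluster algebra $\mathcal A_\g$ is defined by the seed $\Sigma_0$ with
\begin{equation}\label{seed}
\bx_0=(R_{1,0},\dots,R_{r,0},R_{1,1},\dots,R_{r,1}),\qquad
B=\begin{pmatrix}C^t-C&-C^t\\C&0\end{pmatrix}.
\end{equation}
This matrix is invertible. The time evolution is the automorphism $\tau:R_{\al,n}\mapsto R_{\al,n+t_\al}$.

\subsection{The twisted Coxeter word}

If $d=1$, let $I$ be the diagram of $\g$ and let $\sigma=1$. For $\g=B_r,C_r,F_4,G_2$, let $I$ be of type $A_{2r-1},D_{r+1},E_6,D_4$ respectively, with its automorphism $\sigma$ of order $d$. The orbits of $\sigma$ correspond to the nodes of $\g$, and the orbit $\al$ has $d_\al$ elements. Choose representatives $i_\al$ such that $i_\al\sim i_\beta$ whenever $\al\sim\beta$. Number the nodes so that one class of the bipartition of the Dynkin tree comes first.

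The \emph{standard word} is defined by $i_{\al+kr}=\sigma^k(i_\al)$, for $1\le\al\le r$ and $k\in\Z$. We call this letter $(\al,k)$. We have $2\ell=rdh^\vee$, and
\begin{equation}\label{reduced}
i_{kr+1}\cdots i_{kr+\ell}\quad\text{and}\quad i_{kr-\ell+1}\cdots i_{kr}\quad\text{are reduced words for }w_0.
\end{equation}
For $d=1$ this is \cite[Ch.~V, \S6, Ex.~2]{Bo}. In the four other cases, $s_{i_1}\cdots s_{i_r}\sigma$ has characteristic polynomial $t^{2r-1}+1$, $t^{r+1}+1$, $t^6-t^3+1$ or $t^4-t^2+1$ \cite{Sp}. Its power $dh^\vee/2$ is therefore $-1$. So the two words, which have length $\ell$, represent $w_0$.

A \emph{reading} is a reordering of the standard word which keeps the relative order of any two letters of equal or adjacent colors.

\begin{lemma}\label{reduction}
Use two readings as the horizontal and vertical words. At a lattice point, let $(\al,k)$ and $(\al,k')$ be the last letters of color $i$ read horizontally and vertically. Then $X_i=R_{\al,(k'-k)/d_\al}$ is a solution of \eqref{rec}.
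\end{lemma}

\begin{proof}
Consider a square with horizontal letter $(\al,k)$ and vertical letter $(\al,k+nd_\al)$, both of color $i$. Equation \eqref{rec} reads $R_{\al,n+1}R_{\al,n-1}=R_{\al,n}^2+\prod_{j\sim i}X_j$. For $j$ in the orbit $\beta$, the second index of $X_j$ is the signed number of letters of color $j$ between these two letters in the standard word. This counts one residue class modulo $d_\beta$ among $nd_\al$ consecutive integers.

If $d_\beta\le d_\al$, there is one such $j$, and the count is $nt_\beta/t_\al$. Otherwise $\al$ is short and $\beta$ is long. All $d$ residues then occur, and the counts are $\lfloor(n+l)/d\rfloor$ for $0\le l<d$. In both cases we recover \eqref{qsys}.
\end{proof}

\subsection{Totally nonnegative transfer matrices}

Call $\bm\in\Z^r$ a \emph{Motzkin path} for $\g$ if the closed intervals $[d_\al m_\al,d_\al(m_\al+1)]$ of any two adjacent nodes intersect. For $A_r$ this is the usual condition $|m_\al-m_{\al+1}|\le1$. Put $\bx_\bm=(R_{\al,m_\al},R_{\al,m_\al+1})_\al$.

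Choose $\eta_\al$ in the interior of the $\al$th interval, so that $|\eta_\al-\eta_\beta|<d_{\al\beta}:=\min(d_\al,d_\beta)$ whenever $\al\sim\beta$. To do so, start at the multiple edge, if there is one, and proceed along the tree. Next choose real numbers $\xi_\al$ and $\xi'_\al=\xi_\al-\eta_\al$ with
\[
\xi_\beta-\xi_\al=\tfrac12(d_{\al\beta}+\eta_\beta-\eta_\al)\qquad(\al\sim\beta,\ \al<\beta).
\]
Both $\xi_\beta-\xi_\al$ and $\xi'_\beta-\xi'_\al$ lie in $(0,d_{\al\beta})$. After a small perturbation, the $2r$ numbers $\xi_\al,\xi'_\al$ are distinct and nonzero modulo $1$.

Now read the letter $(\al,k)$ horizontally at time $\xi_\al+k$ and vertically at time $\xi'_\al+k$. Letters $(\al,k)$ and $(\beta,l)$ of adjacent colors have $k\equiv l$ modulo $d_{\al\beta}$, so we obtain two readings. Taking the steps in order of time gives a staircase. On it, the indices of Lemma~\ref{reduction} satisfy $|k'-k-\eta_\al|<d_\al$, so every $X_i$ belongs to $\bx_\bm$.

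Let $p_n$ be the point reached at time $n$. Define $k_\al\in\{m_\al,m_\al+1\}$ by $X_{i_\al}(p_0)=R_{\al,k_\al}$, and put
\[
P_\bm=A(p_0,p_1)\,\sigma\in G\rtimes\langle\sigma\rangle.
\]
The first factor is a product of $2r$ matrices \eqref{chips}, so it is totally nonnegative for positive data. The element $\sigma^{d_\al}$ acts on $L_{i_\al}$, permuting the canonical basis and fixing the highest vector. Since $A(p_n,p_{n+1})=\sigma^n(A(p_0,p_1))$, we have $A(p_0,p_n)=P_\bm^n\sigma^{-n}$. Proposition~\ref{flat} now gives the following.

\begin{theorem}\label{explicit}
For every simple $\g$, every Motzkin path $\bm$ and every node $\al$,
\[
R_{\al,k_\al+n}=R_{\al,k_\al}\,\Delta_{i_\al}\big(P_\bm^{\,d_\al n}\big)\qquad(n\ge0).
\]
The matrix of $P_\bm^{\,d_\al}$ in the canonical basis of $L_{i_\al}$ has entries in $\N[\bx_\bm^{\pm1}]$.
\end{theorem}

From now on both words are standard. Let $\Gamma_0$ be the staircase which, from each point $(kr,kr)$, makes $r$ vertical steps and then $r$ horizontal ones. Flips across squares with two colors turn it into the staircase which alternates single steps. It carries the data $\bx_0$, and its transfer matrix is
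\[
P_0=\prod_{\al=1}^r\varphi_{i_\al}\begin{pmatrix}\lambda_\al&Y_\al\\1&(1+Y_\al)/\lambda_\al\end{pmatrix}\cdot\sigma,\qquad
\lambda_\al=\frac{R_{\al,1}}{R_{\al,0}},\quad Y_\al=\prod_\beta R_{\beta,0}^{-C_{\al\beta}}.
\]

\begin{example}
For $B_2$, with node $1$ long, we have $G=SL_4$, and the word has period $1,2,3,2$. Here $Y_1=R_{2,0}/R_{1,0}^2$ and $Y_2=R_{1,0}^2/R_{2,0}^2$. The leading $2\times2$ minor of $P_0^2$ and the corner entry of $P_0^4$ give
\[
R_{2,2}=R_{2,0}(\lambda_2^2+Y_2\lambda_1),\qquad R_{1,2}=R_{1,0}\big(\lambda_1^2+Y_1(\lambda_2^2+Y_2\lambda_1)\big),
\]
in agreement with \eqref{qsys}.
\end{example}

\subsection{The periodic seed}\label{periodic}

Let $\w\Sigma_0=\Sigma(\Gamma_0)$, with its generic solution $X$. Its field has the automorphisms
\[
\rho:X_i(a,b)\mapsto X_{\sigma(i)}(a+r,b+r),\qquad\w\tau:X_i(a,b)\mapsto X_i(a-rd,b).
\]
Let $\pi$ be the specialization of $X$ to the solution of Lemma~\ref{reduction}. It is a homomorphism on the ring generated by the subtraction-free expressions, and it satisfies $\pi\rho=\pi$ and $\pi\w\tau=\tau\pi$. The chambers of $\Gamma_0$ form $2r$ orbits $\bar v$ under $\rho$, one for each variable of $\bx_0$.

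A $\rho$-invariant seed $\w\Sigma$, with matrix $\w B$, \emph{covers} a seed $\Sigma$ if
\[
\pi(x_v)=x_{\bar v},\qquad B_{\bar u\bar v}=\sum_{u\in\bar u}\w B_{uv}.
\]
The second condition says that $\pi(y_v)=y_{\bar v}$. On the alternating staircase, \eqref{yv} gives $\pi(y_v)=Y_\al$ for a chamber over $R_{\al,1}$. A chamber over $R_{\al,0}$ contains $|C_{\beta\al}|$ vertical steps of adjacent color in each orbit $\beta\sim\al$, so it has
\[
\pi(y_v)=\prod_\beta R_{\beta,0}^{C_{\al\beta}-C_{\beta\al}}R_{\beta,1}^{C_{\beta\al}}.
\]
These are the columns of \eqref{seed}, so $\w\Sigma_0$ covers $\Sigma_0$.

Call an orbit $\bar k$ \emph{admissible} if, for each orbit $\bar j$, the entries $\w B_{jk}$ with $j\in\bar j$, $k\in\bar k$ are all $\ge0$ or all $\le0$. For $\bar j=\bar k$ this forces them to vanish, so the compound mutation $\mu_{\bar k}$ is defined. Since $[\,\cdot\,]_+$ is additive on numbers of the same sign, $\mu_{\bar k}\w\Sigma$ then covers $\mu_{\bar k}\Sigma$.

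The staircase $\Gamma_0-(rd,0)$ is reached from $\Gamma_0$ by flipping one $\rho$-orbit of squares at a time. The mutations involved are admissible, because the two monomials on the right of \eqref{rec} involve different nodes of $\g$. Hence $\w\tau$ permutes the cluster variables of $\w\Sigma_0$. We also recover from this the fact \cite{DK09} that $(\tau\bx_0,B)$ is a seed of $\mathcal A_\g$.

\subsection{Conserved quantities}

The Poisson bracket $\{x_u,x_v\}=(B^{-1})_{uv}x_ux_v$ on $\bx_0$ keeps its form under mutations \cite{GSV03}, so $\tau$ preserves it. Put
\[
D_\al(t)=\det\big(1-tP_0^{\,d_\al}\,\big|\,L_{i_\al}\big),\qquad c_\al=\tr\big(P_0^{\,d_\al}\,\big|\,L_{i_\al}\big)\in\N[\bx_0^{\pm1}].
\]

\begin{theorem}\label{integrable}
For every simple $\g$, the coefficients of $D_\al(t)$ are conserved by $\tau$, and $D_\al(t)\sum_{n\ge0}R_{\al,n}t^n$ is a polynomial in $t$. The conserved quantities $c_1,\dots,c_r$ are algebraically independent, and any two rational conserved quantities Poisson commute. In particular, the $Q$-system is Liouville integrable.
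\end{theorem}

\begin{proof}
Put $K=A((-rd,0),(0,0))$. The two paths from $(-rd,0)$ to $(r,r)$ through $(0,0)$ and through $(r-rd,r)$ give $KP_0=\tau(P_0)K$. So $D_\al$ is conserved. It is a denominator of the generating function by Theorem~\ref{explicit}.

By \eqref{weight}, $R_{\al,n}/(R_{\al,0}\lambda_\al^n)$ is a polynomial in the $2r$ quantities $y_{\bar v}^{-1}$, with constant term $1$. The same is true of $\tr(P_0^{\,d_\al n})/\lambda_\al^n$ for $n\ge1$. Indeed, a sequence contributing to the trace extends along $\Gamma_0$, periodically up to $\sigma^{d_\al n}$, and the same count applies to one period. The extreme terms $\lambda_\al$ of the $c_\al$ are multiplicatively independent, so the $c_\al$ are algebraically independent.

It also follows that $\sum_n(R_{\al,n}/R_{\al,0})(t/\lambda_\al)^n$ is a ratio of polynomials in $t$ and $y^{-1}$, which reduce to $1$ and $1-t$ at $y^{-1}=0$. Consider the open set of complex data on which all $|y_{\bar v}|$ are large. There the series has a simple dominant pole, and locally uniformly
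\[
R_{\al,n}=(a_\al+o(1))\,\zeta_\al^n,\qquad a_\al\ne0,\qquad\zeta_\al=\lambda_\al\big(1+O(y^{-1})\big).
\]
The holomorphic functions $\zeta_\al=\lim_n\tau^n\lambda_\al$ are functionally independent. For any $e\in\mathbb Q^r$ we have $B\binom ee=\binom{-Ce}{Ce}$, which implies $\{\lambda_\al,\lambda_\beta\}=0$. Hence $\{\zeta_\al,\zeta_\beta\}=0$.

Let $\mathcal K$ be the field of conserved quantities. Apply $\tau^n$ to a nonzero polynomial in $R_{1,0},\dots,R_{r,0}$ with coefficients in $\mathcal K$. At a very general point of our open set the $|\zeta_\al|$ are multiplicatively independent, so one term dominates as $n\to\infty$. Thus the $R_{\al,0}$ are algebraically independent over $\mathcal K$, and $\mathcal K$ has transcendence degree at most $r$. The $r$ independent functions $\zeta_\al$ are algebraic over $\mathcal K$, as $D_\al(1/\zeta_\al)=0$. So every element of $\mathcal K$ is an algebraic function of the $\zeta_\al$, and any two of them commute.
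\end{proof}

\section{Cluster algebra formulation: lifting the mutations}\label{lifting}

For a general periodic seed, admissibility can be lost after a few mutations. We show that this never happens for $\w\Sigma_0$.

\subsection{The seed at time $h^\vee$}

\begin{lemma}\label{red}
The leading monomials in $\Sigma_0$ of the variables of $\tau^{h^\vee}\bx_0$ are the inverses of the variables of $\bx_0$, in some order.
\end{lemma}

\begin{proof}
By \eqref{reduced}, Lemma~\ref{leading} applies at $o=(0,0)$ and at $o=(0,r)$. Since $\pi(y_v)=y_{\bar v}$, the map $\pi$ preserves leading monomials. As $2\ell=rdh^\vee$, the variables $\pi X_i(o+(-\ell,\ell))$ belong to $\tau^{h^\vee}\bx_0$. Finally, the $\pi X_{i^*}(o)$ run through all $2r$ variables of $\bx_0$.
\end{proof}

\subsection{All orbits are admissible}

\begin{proposition}\label{lift}
Every seed of $\mathcal A_\g$ is covered by a seed obtained from $\w\Sigma_0$ by finitely many compound mutations at $\rho$-orbits.
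\end{proposition}

\begin{proof}
Suppose this holds for all seeds within $n$ mutations of $\Sigma_0$. Let $\Sigma$ be one of them, covered by $\w\Sigma$. It suffices to prove that, for any orbits $\bar j$ and $\bar k$, possibly equal,
\begin{equation}\label{sign}
B_{\bar j\bar k}\ge0\quad\Longrightarrow\quad\w B_{jk}\ge0\ \text{ for all }j\in\bar j,\ k\in\bar k.
\end{equation}
Indeed, all orbits of $\w\Sigma$ are then admissible by skew-symmetry, and the induction continues.

By Lemma~\ref{red} and (D), some seed within $n$ mutations of $\tau^{h^\vee}\Sigma_0$ contains a variable whose expansion in $\Sigma$ is $z=x_{\bar k}^{-1}F(y)$. By the induction hypothesis and the relation $\pi\w\tau=\tau\pi$, we have $z=\pi(\w z)$ for a cluster variable $\w z$. Write $\w z=x^g\w F(y)$ in $\w\Sigma$. Then $\pi(x^g)=x_{\bar k}^{-1}$ and $\pi(\w F)=F$.

Since $B_{\bar j\bar k}\ge0$, formula \eqref{mut} and facts (A), (C) show that the theta function for $J=\{\bar j,\bar k\}$ with leading monomial $x_{\bar k}^{-1}$ is $x_{\bar k}^{-1}(1+y_{\bar k})$. By Lemma~\ref{freeze}, $F$ therefore becomes $1+y_{\bar k}$ when the $y$'s outside $J$ are set to zero. As $\w F$ has coefficients in $\N$, there is a single $k\in\bar k$ such that
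\begin{equation}\label{short}
\w F\big|_{y_v=0\text{ for }v\notin\bar j\cup\bar k}=1+y_k.
\end{equation}
The coefficient of $y_v$ in $\w F$ is $[-g_v]_+$, by (C) and Lemma~\ref{freeze}. So $g_k=-1$, and $g_v\ge0$ for all other $v\in\bar j\cup\bar k$. These other $g_v$ sum to zero, hence they vanish.

Suppose that $\w B_{jk}<0$ for some $j\in\bar j$. The term $x^gy_k$ of $\w z$ has no factor $y_j$, so it is the leading monomial of a $\{j\}$-constituent of $\w z$. Its exponent of $x_j$ is $\w B_{jk}<0$. By (C), that constituent also contains $x^gy_ky_j$, contradicting \eqref{short}. This proves \eqref{sign} for one $k\in\bar k$, and hence for all of them by periodicity.
\end{proof}

\section{A path formulation for arbitrary variables and clusters}\label{allpaths}

Fix a seed $\Sigma$ of $\mathcal A_\g$, with cluster $\bx$, and a cluster variable $z$. By Proposition~\ref{lift}, $\Sigma$ is covered by a seed $\w\Sigma=\mu_{S_m}\cdots\mu_{S_1}\w\Sigma_0$, and $z=\pi(\w z)$ for a cluster variable $\w z$ of $\w\Sigma_0$.

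The variable $\w z$ is produced by finitely many single mutations. Choose a multiple $N$ of $r$ so that the chambers involved, and their neighbors, lie strictly inside the piece $\Gamma_*$ of $\Gamma_0$ between $(-N,-N)$ and $(N,N)$. Let $Z$ be the Laurent expansion of $\w z$ in $\w\Sigma_0$. We have to study
\begin{equation}\label{zn}
z_n=\w\tau^{\,n}(\w z)=Z\big(X_i(a-nrd,b):(a,b)\in\Gamma_*\big),\qquad\pi(z_n)=\tau^n(z).
\end{equation}

\subsection{Cutting the periodic seed}

Let $\pos(v)$ be the ordinate of the first point of the chamber $v$ of $\Gamma_0$. For an integer $c$, put
\[
J=\{v:\pos(v)>c\},\qquad\Lambda=\Z[x_v^{\pm1}:v\notin J],
\]
where the $x_v$ are the variables of $\w\Sigma$. Let $\mathcal C$ be the set of all $J$-constituents, in the seed $\w\Sigma$, of all the $z_n$ with $n\ge0$.

\begin{lemma}\label{finite}
The set $\mathcal C$ is finite up to multiplication by monomials of $\Lambda$.
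\end{lemma}

\begin{proof}
The leading monomial of an element of $\mathcal C$ is a monomial of some $z_n$. It therefore suffices to show that the exponent vectors of all the $z_n$ have finitely many restrictions to $J$.

By periodicity, the variable of $\w\Sigma_0$ at $u$ depends only on those $x_v$ for which $|\pos(u)-\pos(v)|$ is below a fixed bound. By \eqref{minor}, $z_n$ is a function of the variables carried by $\Gamma_0$ up to the point $(N,N)$. So only finitely many $x_v$ with $v\in J$ occur in the whole sequence $(z_n)$.

Fix one of them. Only finitely many of the variables and matrices $A_s$ along $\Gamma_0$ depend on $x_v$. By \eqref{minor}, the poles at $x_v=0$ and $x_v=\infty$ of the arguments of $Z$ in \eqref{zn} have orders bounded independently of $n$. These arguments are nonzero Laurent polynomials in $\w\Sigma$. So their exponents of $x_v$ lie in a fixed interval, and their inverses also have poles of bounded order at $0$ and $\infty$. Since $Z$ is fixed, the exponents of $x_v$ in $z_n$ are bounded.
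\end{proof}

\begin{lemma}\label{split}
There is a constant $D'$, independent of $c$, with the following property. For some finite sequence $\mu^-$ of compound mutations at vertices with $\pos\le c+D'$, the seed $\w\Sigma$ is obtained from $\mu^-\w\Sigma_0$ by finitely many compound mutations in $J$.
\end{lemma}

\begin{proof}
A compound mutation at most doubles the maximum of $|\pos(u)-\pos(v)|$ over all arrows $u\to v$. Let $D$ bound this maximum for all seeds within $2m$ compound mutations of $\w\Sigma_0$. Write $S_k=S_k^-\sqcup S_k^+$, where $S_k^-$ consists of the vertices with $\pos\le c+(m-k)D$. Then $S_k^+\subset J$. For $k<k'$, no vertex of $S_k^+$ is ever adjacent to a vertex of $S_{k'}^-$, so the corresponding mutations commute. We may therefore perform $\mu^-=\mu_{S_m^-}\cdots\mu_{S_1^-}$ first, and take $D'=mD$.
\end{proof}

\subsection{Changing the word in a window}

Put $b_2=-N$ and $b_1=b_2-rdh^\vee$. The rows between $b_1$ and $b_2$ form the \emph{window}. There the vertical word is $\mathbf c^{h^\vee}$, where $\mathbf c$ is one period, of length $rd$. We now fix $c$ so negative that the chambers mutated by $\mu^-$, those outside $J$, and all their neighbors end before the point $(b_1,b_1)$. Then $\mu^-$ commutes with all mutations at chambers which begin after that point.

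Replace the content of the window by an arbitrary finite word $w$, keeping the numbers of the rows $b\le b_1$ and $b\ge b_2$. Let $\Gamma_w$ be the staircase which follows $\Gamma_0$ up to $(b_1,b_1)$, crosses the window vertically, goes horizontally to $(b_2,b_2)$, and then follows $\Gamma_0$ again. Let $X^w$ be its generic solution, and define $z_n^w$ by \eqref{zn} with $X^w$ in place of $X$. This is a cluster variable, since finitely many flips give a staircase containing $\Gamma_*-(nrd,0)$.

Put $\Sigma_w=\mu^-\Sigma(\Gamma_w)$. The vertices outside $J$ are common to all these seeds, and so is the ring $\Lambda$. Let $J_w$ be the set of the other vertices of $\Sigma_w$, and let $\mathcal C_w$ be the set of $J_w$-constituents of all the $z_n^w$ with $n\ge0$.

\begin{lemma}\label{window}
Suppose that $w$ and $w'$ are related by braid moves and moves $ii\leftrightarrow i$. Then there is a $\Lambda$-linear bijection between the $\Lambda$-spans of $\mathcal C_{w'}$ and $\mathcal C_w$ which maps $\mathcal C_{w'}$ onto $\mathcal C_w$, and $z_n^{w'}$ to $z_n^w$ for all $n\ge0$.
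\end{lemma}

\begin{proof}
It suffices to treat a single move.

\emph{Braid moves.} The two seeds are equal or differ by a mutation in $J_w$. This identifies their fields and, by Lemma~\ref{constituents}, their sets $\Theta^{J_w}$. The product of the $A_s$ across the window does not change. This is clear for commuting colors. For $iji\to jij$, let $f_0,f,f_1$ be the values of $X_i$ along $iji$, and let $f'_0,f',f'_1$ be the values of $X_j$ along $jij$. The exchange relation is $ff'=f_0f'_1+f_1f'_0$, and in the corresponding $SL_3$ both products are equal to
\[
\begin{pmatrix}f_1/f_0&0&0\\f'/f'_0&f_0f'_1/(f_1f'_0)&0\\1&f/f_1&f'_0/f'_1\end{pmatrix}.
\]
Each argument of $Z$ is given by \eqref{minor}, with $p$ and $q$ on the staircase and not inside the window. Hence $z_n^w=z_n^{w'}$, and we take the identity map.

\emph{Contraction.} Suppose that $w$ has $ii$ where $w'$ has $i$. Denote by $b-1,b,b+1$ the rows which bound these two steps. Let $v$ be the chamber of $\Gamma_w$ between them, and let $v_-,v_+$ be the chambers of color $i$ before and after $v$. The only arrows at $v$ are $v_+\to v\to v_-$. So mutation at $v$ produces the variable
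\[
\nu=\frac{X_i^w(a,b-1)+X_i^w(a,b+1)}{X_i^w(a,b)},\qquad a=b_1.
\]
The matrix of $\mu_v\Sigma(\Gamma_w)$ is that of $\Sigma(\Gamma_{w'})$ together with one more vertex $v$, whose row has the entries $B_{vv_\pm}=\pm1$ and no others.

Let $u_k$ and $u'_k$ be the values of $X^w_i$ in row $k$ before and after a horizontal step of color $i$. Equation \eqref{rec} gives
\[
u_bu'_{b-1}-u_{b-1}u'_b=M=u_{b+1}u'_b-u_bu'_{b+1}.
\]
It follows that $\nu$ does not depend on $a$, and that
\begin{equation}\label{merged}
u_{b+1}u'_{b-1}-u_{b-1}u'_{b+1}=\nu M.
\end{equation}
Erase row $b$, and attach a vector $\chi\in\Z^I$ to each remaining row as follows. It is zero up to row $b-1$, and it is the $i$th unit vector in row $b+1$. Across each later vertical step, of color $j$ say, $\chi_j$ is replaced by $-\chi_j+\sum_{k\sim j}\chi_k$. This rule makes \eqref{rec} homogeneous above the merged step. Together with \eqref{merged}, it shows that $\nu^{-\chi_k}X_k^w$ is a solution for the word $w'$. We obtain a field embedding
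\[
\phi:X_k^{w'}\mapsto\nu^{-\chi_k}X_k^w.
\]
It sends each chamber variable $x_u$ of $\Gamma_{w'}$ to $x_u\nu^{-\chi_u}$, where $\chi_u$ is the value of $\chi_k$ on the chamber $u$ of color $k$.

Give $x_u$ the degree $\chi_u$, and compute the degree of $y_u^{-1}$ from \eqref{yv}. The product over $s''$ has degree $\deg M_{s'}-\deg M_s$. By the rule for $\chi$,
\[
\deg\kappa_s-\deg M_s=-\chi_u,\qquad\deg\kappa'_{s'}+\deg M_{s'}=\chi_u,
\]
except at the merged step, where the first quantity is larger by $1$ and the second is smaller by $1$. Thus $\deg y_{v_\pm}=\mp1$, and all other $y_u$ have degree zero. Since $B_{vv_\pm}=\pm1$, the map $\phi$ sends each $y_u$ of $\Sigma(\Gamma_{w'})$ to the $y_u$ of $\mu_v\Sigma(\Gamma_w)$.

As $\phi$ fixes all variables involved in $\mu^-$, it relates $\Sigma_{w'}$ to $\mu_v\Sigma_w$ in the same way, and it fixes $\Lambda$. We work in these two seeds. By (A),
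\begin{equation}\label{image}
\nu^e\phi\big(\Theta^{J_{w'}}\big)\subset\Theta^{J_w\setminus\{v\}}\qquad(e\in\Z).
\end{equation}

The piece $\Gamma_*-(nrd,0)$ lies above the window, so the same count gives degree zero to each $y$ occurring in $Z=x^gF(y)$. The degree $e$ of $x^g$ depends only on rows, hence not on $n$. Therefore
\[
z_n^w=\nu^e\phi(z_n^{w'})\qquad(n\ge0).
\]
By \eqref{image}, the injective $\Lambda$-linear map $\nu^e\phi$ takes the $J_{w'}$-constituents of $z_n^{w'}$ to the $(J_w\setminus\{v\})$-constituents of $z_n^w$. The last display also shows that the polynomial $F$ of $z_n^w$ does not involve $y_v$. By positivity, the same is true of each of its $J_w$-constituents. By Lemma~\ref{constituents}(i) these lie in $\Theta^{J_w\setminus\{v\}}$, so the two kinds of constituents coincide. Thus $\nu^e\phi$ is the required map.
\end{proof}

\subsection{The transfer matrix}

By \eqref{reduced}, the words $\mathbf c^{h^\vee}$ and $\mathbf c^{h^\vee+1}$ both begin with a reduced word for $w_0$. Braid moves can make such a word end with any prescribed letter, so it absorbs the following letters one at a time by contraction. Lemma~\ref{window} therefore applies to this pair.

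In both cases the full vertical word is the standard word, with the rows above the window renumbered by $rd$ in the second case. Both staircases are obtained from $\Gamma_0$ by finitely many rounds of simultaneous flips beyond $(b_1,b_1)$. In each round we flip corners of one orientation only. Their chambers are pairwise non-adjacent, so each round is a compound mutation in $J$.

We may thus identify both fields with that of $\w\Sigma$. By Lemmas~\ref{split} and~\ref{constituents}(iii), both sets $\Theta^{J_w}$ become the set $\Theta^J$ of $\w\Sigma$. The variables $z_n^w$ become $z_n$ in the first case, and
\[
Z\big(X_i(a-nrd,b+rd)\big)=\rho^d(z_{n+1})
\]
in the second. Compose the map of Lemma~\ref{window} with $\rho^{-d}$. We obtain an additive map $\Psi$ on the $\Lambda$-span of $\mathcal C$ such that
\begin{equation}\label{psi}
\Psi(z_n)=z_{n+1},\qquad\Psi(f\theta)=\rho^{-d}(f)\Psi(\theta)\quad(f\in\Lambda),\qquad\Psi(\mathcal C)\subset\Theta^{\rho^{-d}J}.
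\end{equation}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\g$ be any simple Lie algebra, let $z$ be any cluster variable of $\mathcal A_\g$, and let $\bx$ be any cluster. Then the sequence $(\tau^nz)_{n\ge0}$ has a path model over $\bx$. The same holds if $z$ is a polynomial in cluster variables with coefficients in $\N$.
\end{theorem}

\begin{proof}
Let $\theta\in\mathcal C$ be a constituent of $z_n$. Since $\rho^{-d}J\supset J$, Lemma~\ref{constituents}(ii) shows that $\Psi(\theta)$ is a finite sum of elements of $\Theta^J$. Adding these sums over the constituents of $z_n$ gives $z_{n+1}$. By uniqueness, their terms are constituents of $z_{n+1}$, so they belong to $\mathcal C$.

By Lemma~\ref{finite}, there is a finite column $\boldsymbol\theta$ of representatives of $\mathcal C$ modulo the monomials of $\Lambda$. We then have
\[
\Psi(\boldsymbol\theta)=\w T\,\boldsymbol\theta,\qquad z_0=\w{\mathbf u}\,\boldsymbol\theta,
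\]
where the entries of $\w T$ and $\w{\mathbf u}$ are elements of $\Lambda$ with nonnegative coefficients. As $\rho^{-d}\Lambda\subset\Lambda$, iterating \eqref{psi} gives
\[
z_n=\rho^{-nd}(\w{\mathbf u})\ \rho^{-(n-1)d}(\w T)\cdots\rho^{-d}(\w T)\ \w T\ \boldsymbol\theta.
\]
Apply $\pi$, which sends the variables of $\w\Sigma$ to those of $\bx$ and satisfies $\pi\rho=\pi$. We obtain \eqref{goal} with $\mathbf u=\pi(\w{\mathbf u})$, $T=\pi(\w T)$ and $\mathbf v=\pi(\boldsymbol\theta)$. The last assertion follows by taking sums and products.
\end{proof}

\begin{remark}
Theorem~\ref{main} also holds for the twisted $Q$-systems of \cite{Wi}. These are the reductions of the systems of types $A_{2r-1}$, $D_{r+1}$, $E_6$, $D_4$ by a diagram automorphism. That automorphism preserves the bipartition, so it acts on $\w\Sigma_0$ and commutes with $\rho$. In Sections~\ref{periodic} and~\ref{lifting}, replace the $\rho$-orbits by the orbits of the group generated by both. The quotient matrices become skew-symmetrizable. The only facts applied to them are (A)--(D) and Lemma~\ref{freeze}, which hold in that generality. Section~\ref{allpaths} takes place in the covering seed and is unchanged.
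\end{remark}

\section{Conclusion}

We have shown that the path description found in \cite{DKa,DKb} holds throughout the cluster algebra of every $Q$-system \eqref{qsys}. For the solutions $R_{\al,n}$ and Motzkin initial data, the states of the transfer matrix are the canonical basis vectors of a fundamental module. For other variables and clusters, they are theta functions of one half of the periodic seed.

The general construction is less explicit than Theorem~\ref{explicit}. Its graph depends on $z$ and $\bx$, and we claim neither that it is planar nor that it is of minimal size. It would be interesting to know whether, for fixed $z$, the number of vertices can be bounded independently of the cluster.

The conserved quantities $c_\al$ appear here as partition functions of closed paths. We have not addressed their description by hard particles outside type $A$, nor the quantum version of Theorem~\ref{main}.

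\end{document}
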